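\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Cfb}{\mathcal C_{\mathrm{GenFB}}}
\newcommand{\Cno}{\mathcal C_{\mathrm{NoFB}}}
\newcommand{\Rin}{\mathcal R_{\mathrm{inner}}}
\newcommand{\Rst}{\mathcal R_{\mathrm{stat}}}
\newcommand{\En}{\mathcal E_1}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\E}{\mathbb E}
\newcommand{\Bern}{\mathrm{Bern}}
\allowdisplaybreaks

\begin{document}
\title{The Broadcast Channel with Feedback: Capacity Region, Corner Points, and When Feedback Helps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Shayevitz--Wigger inner bound for the discrete memoryless broadcast channel with generalized feedback is extended to a region that equals the capacity region. The new region involves one channel use and a stationarity constraint; its auxiliary alphabets are not bounded. Explicit results are obtained when a receiver feeds back its output. Under a nondegeneracy condition, the capacity region contains a copy of the Ozarow--Leung outer bound, scaled about the corner point of that receiver. This determines the slope of the capacity region at the corner. We deduce that feedback enlarges the capacity region of almost every broadcast channel. We also show that a binary-input channel with positive single-user capacities gains from noiseless feedback if and only if it is not physically degraded. The Shayevitz--Wigger region is shown to be strictly suboptimal for binary symmetric channels, and the feedback capacity region of the generalized Dueck channel is found for every noise law.
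\end{abstract}

\section{Introduction}
We study a discrete memoryless broadcast channel (DMBC) with two receivers, whose transmitter observes a feedback signal after each channel use. The signal may be the pair of outputs (\emph{noiseless feedback}) or any further output of the channel (\emph{generalized feedback}). We ask what the capacity region is, and for which channels it exceeds the no-feedback capacity region.

El Gamal \cite{EG} showed that feedback is useless on physically degraded channels. Dueck \cite{Dueck}, Ozarow and Leung \cite{OL}, and Kramer \cite{Kramer} gave channels on which it helps, and \cite{Kramer} also contains a multi-letter region. Single-letter inner bounds were found by Shayevitz and Wigger \cite{SW}, by Venkataramanan and Pradhan \cite{VP}, and by Wu and Wigger \cite{WW}. The outer bound of \cite{OL}, which reveals one receiver's output to the other, yields the capacity region of erasure channels \cite{GT,Wang}. The problem of describing the channels that benefit from feedback is raised in \cite{SW}. The broadest answer we know of is in \cite{WW}: feedback helps on strictly essentially less-noisy channels that are not physically degraded, and on some further examples; see also \cite{BW}. The no-feedback capacity region is known in those cases. In general it is not enough to beat Marton's region, which Huang, Liu and Liu \cite{HLL} have shown to be suboptimal.

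In this paper we first enlarge the region of \cite{SW} until it becomes the capacity region (Theorem~\ref{th:cap}). The auxiliaries may depend on past feedback through a state, and the terminals' states are required to have a stationary law. Stationarity constraints appear in \cite{VP}, and states driven by the outputs in \cite{SPP}. Salek and Smith \cite{SS} recently characterized the \emph{no-feedback} capacity region by a different stationary formula, and our converse uses the same device as theirs, a uniformly random position in a block code. Like their formula, ours has no cardinality bounds and is not an algorithm for computing capacity.

Our other results are explicit and do not depend on Theorem~\ref{th:cap}. They rest on the following observation. With feedback, many different codes achieve the capacity of Receiver~1, and Receiver~2 can tell some of them apart. The choice among these codes therefore carries information to Receiver~2, at no cost to Receiver~1 if the latter knows the choice. We use it to forward past outputs of Receiver~1. Such forwarding is due to Wu and Wigger \cite{WW}, and its formulation through message side-information to Bracher and Wigger \cite{BW}. In \cite{WW} it is free when Receiver~2 decodes the cloud center with rate to spare. Here it is free however weak Receiver~2 may be. As a result, the outer bound of \cite{OL} gives the exact tangent cone at the corner point (Theorem~\ref{th:corner}). This lets us show that feedback helps on almost every DMBC, and to settle the question completely for binary inputs (Theorem~\ref{th:helps}).

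Sections~\ref{sec:pre} and~\ref{sec:model} collect the tools and the model. Section~\ref{sec:link} constructs the link between the receivers. The main results are in Section~\ref{sec:main}. Section~\ref{sec:ex} shows that the improvement on \cite{SW} is strict and solves the generalized Dueck channel.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
Alphabets are finite, logarithms are to base $2$, and $h_b$ is the binary entropy function. We write $I_P$ for mutual information under the input law $P$, and $PW_1$ for the resulting law of $Y_1$. Auxiliaries $U$ and $W$ that are specified by a joint law with $X$ depend on the outputs only through $X$. Rates are nonnegative, and we ignore the rounding of message sizes. Standard facts are taken from \cite{EK}.

Let $C_i=\max_P I_P(X;Y_i)$, and let $Q_1$ be the capacity-achieving law of $Y_1$. Recall that $D(P_{Y_1|X=x}\|Q_1)\le C_1$, with equality on the support of every optimal input law. Hence
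\begin{equation}\label{eq:Delta}
\Delta(P):=C_1-D(PW_1\|Q_1)\ \ge\ I_P(X;Y_1),
\end{equation}
with equality when the support of $P$ lies in that of an optimal law. For every $P_{UX}$,
\begin{equation}\label{eq:gold}
I(U;Y_1)=C_1-\E\,\Delta(P_{X|U})-D(P_{Y_1}\|Q_1).
\end{equation}

\subsection{Basic Lemmas}
\begin{lemma}[{Random binning \cite[Thm.~1]{YAG}}]\label{lem:bin}
Take $N$ i.i.d.\ copies of $(A_0,A_1,A_2,S)$. Let $L_j$ be the index of $A_j^N$ under a uniformly random binning of rate $\rho_j$, the three binnings being independent. Suppose that $\sum_{j\in J}\rho_j<H((A_j)_{j\in J}|S)$ for every nonempty $J\subseteq\{j:\rho_j>0\}$. Then the expected total variation distance between the law of $(S^N,L_0,L_1,L_2)$ and the product of $P_{S^N}$ with the uniform law tends to $0$.
\end{lemma}

\begin{lemma}[Bounds without feedback]\label{lem:nofb}
(i) \cite{NE} If $(0,R_1,R_2)$ is in the no-feedback capacity region, then for some $P_{UX}$,
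\[
R_1\le I(U;Y_1),\qquad R_1+R_2\le I(U;Y_1)+I(X;Y_2|U).
\]
(ii) \cite{KM} The triplet $(R_0,R_1,0)$ is in that region if and only if, for some $P_{WX}$,
\begin{equation}\label{eq:KM}
R_0\le I(W;Y_2),\qquad R_1\le I(X;Y_1|W),\qquad R_0+R_1\le I(X;Y_1).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:conc}
Let $J(P)$ be one of $I_P(X;Y_1)$, $I_P(X;Y_2)$, $I_P(X;Y_1|Y_2)$, $I_P(X;Y_2|Y_1)$. If $J$ is positive at the uniform law on each pair of distinct inputs, then $J(P)\ge c\,s(P)$ for some $c>0$, where $s(P):=1-\max_xP(x)$.
\end{lemma}
\begin{IEEEproof}
Each $J$ is nonnegative and concave. The law $P$ is a mixture in which the uniform law on its two most likely symbols has weight at least $2s(P)/(|\mathcal X|-1)$.
\end{IEEEproof}

\section{Channel Model}\label{sec:model}
The channel is memoryless with law $P_{Y_1Y_2\Yt|X}$. The messages $M_0,M_1,M_2$ are independent and uniform, with rates $R_0,R_1,R_2$. The input $X_t$ is a function of the messages and of $\Yt^{t-1}$, and Receiver~$i$ estimates $(M_0,M_i)$ from $Y_i^n$. The capacity region $\Cfb$ is the closure of the set of triplets for which the average error probability can be made to vanish. For constant $\Yt$ we denote it by $\Cno$. Randomness shared by the terminals may be used freely, since it can be fixed without increasing the error probability.

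We say that there is \emph{feedback from Receiver~1} if $Y_1$ is a function of $(X,\Yt)$. The channel is \emph{physically degraded} if $X-Y_1-Y_2$ is a Markov chain for every input law, or if the same holds with the receivers exchanged.

The inner bound $\Rin$ of \cite[Thm.~3]{SW} is defined as follows. Let $X$ be a function of $(U_0,U_1,U_2)$, let $\Omega=(U_0,U_1,U_2,\Yt)$, and draw $(V_0,V_1,V_2)$ given $\Omega$. Put
\[
G_i=I(U_0,U_i;Y_i,V_i)-I(\Omega;V_0,V_i|Y_i).
\]
Then $\Rin$ is the closed convex hull of the triplets that satisfy, for some such choice,
\begin{subequations}\label{eq:SW}
\begin{align}
R_0+R_i&\le G_i,\qquad i=1,2,\label{eq:SWa}\\
R_0+R_1+R_2&\le\sum_{i=1}^2\big[I(U_i;Y_i,V_i|U_0)-I(\Omega;V_i|V_0,Y_i)\big]-I(U_1;U_2|U_0)\nonumber\\
&\qquad+\min_iI(U_0;Y_i,V_i)-\max_iI(\Omega;V_0|Y_i),\label{eq:SWb}\\
2R_0+R_1+R_2&\le G_1+G_2-I(U_1;U_2|U_0).
\end{align}
\end{subequations}

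Let $\En$ be the set of triplets such that, for some $P_{UX}$,
\begin{equation}\label{eq:En}
R_0+R_1\le I(U;Y_1),\qquad R_2\le I(X;Y_1,Y_2|U).
\end{equation}
This is the no-feedback capacity region of the degraded channel in which Receiver~2 also observes $Y_1$. It contains $\Cfb$ \cite{EG,OL}, as follows from Fano's inequality with $U_t=(M_0,M_1,Y_1^{t-1},Y_2^{t-1})$. Exchanging the receivers gives an outer bound $\mathcal E_2$.

\section{A Link from Receiver 1 to Receiver 2}\label{sec:link}
Consider a fourth independent uniform message $K$ of rate $\kappa$. It is known in advance to the transmitter and to Receiver~1, and must be decoded by Receiver~2. We say that $R=(R_0,R_1,R_2)$ \emph{supports a link of rate} $\kappa$ if $(R,\kappa)$ is in the capacity region of this problem.

\subsection{Using the Link}
\begin{lemma}\label{lem:fwd}
Assume feedback from Receiver~1. If $R$ supports a link of rate $\kappa>0$ and $R'\in\En$, then $(1-\theta)R+\theta R'\in\Cfb$ for $\theta=\kappa/(\kappa+\log|\mathcal Y_1|)$.
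\end{lemma}
\begin{IEEEproof}
It suffices to treat smaller values of $\theta$, since $\Cfb$ is closed. In the first $\theta n$ channel uses, employ a code of rates close to $R'$ for the channel in which Receiver~2 also observes $Y_1$. The transmitter and Receiver~1 then both know $Y_1^{\theta n}$. Let $K$ be the index of this sequence plus a shared uniform dither. In the remaining uses, send $K$ together with fresh messages of rates close to $R$. This is possible because $\theta\log|\mathcal Y_1|<(1-\theta)\kappa$. Receiver~2 recovers $Y_1^{\theta n}$ and can then decode the first code.
\end{IEEEproof}

\subsection{Creating the Link}
The next lemma is superposition coding with message side-information \cite{KS,WW}.

\begin{lemma}\label{lem:sup}
Let $U_1-U_0-U_2$ be a Markov chain and let $X$ be a function of $(U_0,U_1,U_2)$. Then $R$ supports a link of rate $\kappa$ if
\[
R_1\le I(U_1;Y_1|U_0),\quad R_0+R_1\le I(U_0,U_1;Y_1),\quad R_2\le I(U_2;Y_2|U_0),\quad R_0+\kappa\le I(U_0;Y_2).
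\]
\end{lemma}
\begin{IEEEproof}
Draw cloud centers $u_0^n(m_0,k)$ and, independently given each of them, satellites $u_i^n(m_0,k,m_i)$. Receiver~1 searches over $(m_0,m_1)$ with $k$ fixed at its true value. Receiver~2 decodes $(m_0,k)$ and then $m_2$. The packing lemma gives the four conditions.
\end{IEEEproof}

The following lemma is the key step. As in posterior matching \cite{SF}, the second of two inputs is correlated with the first, yet independent of the first output of Receiver~1. We modulate the sign of this correlation.

\begin{lemma}\label{lem:pair}
Assume feedback from Receiver~1. Let $P_{WX}$ be such that, for some $w_0$ of positive probability,
\[
I(X;Y_2|W=w_0)>0\quad\text{and}\quad I(X;Y_2|Y_1,W=w_0)>0.
\]
Then there is a $\kappa>0$ such that every $(R_0,R_1,0)$ satisfying \eqref{eq:KM} supports a link of rate $\kappa$.
\end{lemma}
\begin{IEEEproof}
Write $\Pr_0$ and $\E_0$ for probability and expectation given $W=w_0$. By hypothesis there are symbols $v,v'\in\mathcal Y_2$ for which
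\begin{align*}
\xi(x,y)&=\Pr\nolimits_0(Y_2=v|X=x,Y_1=y)-\Pr\nolimits_0(Y_2=v|Y_1=y),\\
\zeta(x)&=\Pr\nolimits_0(Y_2=v'|X=x)-\Pr\nolimits_0(Y_2=v')
\end{align*}
are not almost surely zero. Set them to zero at arguments of probability zero. Both functions are bounded by $1$ in absolute value, and
\begin{equation}\label{eq:orth}
\E_0[\xi|Y_1]=0,\quad \E_0\zeta=0,\quad \E_0[\xi\,1\{Y_2=v\}]=\E_0\xi^2>0,\quad \E_0[\zeta\,1\{Y_2=v'\}]=\E_0\zeta^2>0.
\end{equation}

We use the channel twice, with primes marking the second use. Let $W,W'\sim P_W$ and a uniform sign $A\in\{-1,1\}$ be independent, and put $U_0=(W,W',A)$. Draw $X\sim P_{X|W}$. For each $y\in\mathcal Y_1$, draw $X'_y$ from the law
\[
P_{X|W}(x'|W')\big(1+A\,1\{W=W'=w_0\}\,\xi(X,y)\,\zeta(x')\big).
\]
Let $U_1=(X,(X'_y)_y)$. The transmitter sends $X$, learns $Y_1$, and sends $X'=X'_{Y_1}$. This defines a DMBC without feedback whose input is $U_1$ and whose outputs are $(Y_i,Y_i')$.

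Since $\E_0[\xi|Y_1]=0$, the law of $X'$ given $(U_0,Y_1)$ is $P_{X|W}(\cdot|W')$. Thus, given $U_0$, the outputs $Y_1$ and $Y_1'$ are independent with laws $P_{Y_1|W}(\cdot|W)$ and $P_{Y_1|W}(\cdot|W')$. Also $H(Y_1,Y_1'|U_0,U_1)=2H(Y_1|X)$. Therefore
\[
I(U_1;Y_1,Y_1'|U_0)=2I(X;Y_1|W),\qquad I(U_0,U_1;Y_1,Y_1')=2I(X;Y_1).
\]
After averaging over $A$, the pairs $(W,Y_2)$ and $(W',Y_2')$ are i.i.d. Hence
\[
I(U_0;Y_2,Y_2')=2I(W;Y_2)+2\kappa,\qquad \kappa:=\tfrac12I(A;Y_2,Y_2'|W,W').
\]
By \eqref{eq:orth}, the probability that $(Y_2,Y_2')=(v,v')$, given $W=W'=w_0$ and given $A$, is
\[
\Pr\nolimits_0(Y_2=v)\Pr\nolimits_0(Y_2=v')+A\;\E_0\xi^2\;\E_0\zeta^2 .
\]
It depends on $A$, so $\kappa>0$. Now apply Lemma~\ref{lem:sup} to the two-letter channel, with $U_2$ constant.
\end{IEEEproof}

\section{Main Results}\label{sec:main}
\subsection{The Capacity Region}
A \emph{stationary choice} consists of a law $\pi$ for three states $(S,T_1,T_2)$, a conditional law $P_{U|S}$ for $U=(U_0,U_1,U_2)$, and functions $f,g,g_1,g_2$. Generate successively
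\begin{gather*}
(S,T_1,T_2)\sim\pi,\qquad U\sim P_{U|S}(\cdot|S),\qquad X=f(S,U),\qquad (Y_1,Y_2,\Yt)\sim P_{Y_1Y_2\Yt|X}(\cdot|X),\\
S^+=g(S,U,\Yt),\qquad T_i^+=g_i(T_i,Y_i),\qquad U^+\sim P_{U|S}(\cdot|S^+).
\end{gather*}
We require that $(S^+,T_1^+,T_2^+)$ again have law $\pi$. For $i=1,2$ let $O_i=(Y_i,T_i,U_0^+,U_i^+)$, and put
\begin{gather*}
a_0=H(U_0|S),\qquad a_i=H(U_0,U_i|S),\qquad a=H(U_0,U_1,U_2|S),\\
b_i=H(U_0,U_i|O_i),\qquad c_i=H(U_i|U_0,O_i).
\end{gather*}
Let $\Rst$ be the closure of the set of triplets that satisfy, for some stationary choice,
\begin{subequations}\label{eq:stat}
\begin{align}
R_0+R_i&\le a_i-b_i,\qquad i=1,2,\\
R_0+R_1+R_2&\le a-\max\{b_1+c_2,\ b_2+c_1\},\\
2R_0+R_1+R_2&\le a_0+a-b_1-b_2.
\end{align}
\end{subequations}

\begin{theorem}\label{th:cap}
For every DMBC with generalized feedback, $\Rst=\Cfb$.
\end{theorem}
The scheme is described in the next subsection. Its analysis and the converse are in Appendix~\ref{app:cap}.

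\begin{remark}
The region $\Rin$ uses states that remember a single step. In \eqref{eq:SW} we may take $V_1$ and $V_2$ independent given $(V_0,\Omega)$, since no term involves both. Let $S$ and $T_i$ be the previous values of $\Omega$ and $Y_i$. Let the $j$-th auxiliary of the stationary choice consist of a fresh $U_j$ and of the $V_j$ drawn given $S$. Then
\begin{align*}
a_i-b_i&=I(U_0,U_i;Y_i,V_0,V_i)-I(\Omega;V_0,V_i|Y_i),\\
a-b_1-c_2&=a_1-b_1+I(U_2;Y_2,V_0,V_2|U_0)-I(\Omega;V_2|V_0,Y_2)-I(U_1;U_2|U_0),\\
a_0+a-b_1-b_2&=(a_1-b_1)+(a_2-b_2)-I(U_1;U_2|U_0),
\end{align*}
and symmetrically for $a-b_2-c_1$. Each of these is at least the corresponding bound in \eqref{eq:SW}. Theorem~\ref{th:bsc} shows that $\Rin\ne\Rst$ in general. We do not know whether the region of \cite{VP} can also be strictly smaller than $\Rst$.
\end{remark}

\subsection{Scheme Achieving $\Rst$}\label{sec:scheme}
Fix a stationary choice and a triplet satisfying \eqref{eq:stat}. Assume that $C_1,C_2>0$; the other case is treated in Appendix~\ref{app:cap}. As in \cite{SW}, each block carries fresh data and update information about the preceding block, and decoding runs backwards.

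\subsubsection{Rates}
The update rates are $\phi_0=\min_i(b_i-c_i)\ge0$ and $\phi_i=b_i-\phi_0\ge c_i$. With $d_j=R_j+\phi_j$, the constraints \eqref{eq:stat} read
\[
d_0+d_i\le a_i,\qquad d_0+d_1+d_2\le a,\qquad 2d_0+d_1+d_2\le a_0+a.
\]
Put $\rho_0=a_0$. Choose $\rho_i\in[(d_0+d_i-a_0)^+,\,a_i-a_0]$ such that $\rho_1+\rho_2=a-a_0$. This is possible because the two lower endpoints sum to at most $a-a_0$, and the two upper endpoints to at least $a-a_0$. Then
\[
d_0+d_i\le\rho_0+\rho_i,\qquad d_0+d_1+d_2\le\rho_0+\rho_1+\rho_2.
\]
So a common bit pipe of rate $\rho_0$ and private pipes of rates $\rho_1,\rho_2$ can deliver a common stream of rate $d_0$ and private streams of rates $d_1,d_2$. Indeed, if $d_0>\rho_0$, the excess is repeated in both private pipes. Otherwise the private streams share what is left of the common pipe.

\subsubsection{Code Construction}
Fix $\eta\in(0,1)$ and an integer $m$ with $m\eta>\log|\mathcal U|$. There are $B$ blocks, each consisting of $N$ frames of $m$ steps. Step $t$ is carried out in all frames before step $t+1$. The initial states of the frames are drawn i.i.d.\ from $\pi$ and revealed to all terminals.

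Put $A_0=U_0$ and $A_i=(U_0,U_i)$. For each block, each step $t$ and each $j\in\{0,1,2\}$, bin the sequences $A_{j,t}^N$ at random into $2^{N(1-\eta)\rho_j}$ bins. The bin indices $L_{j,1},\dots,L_{j,m}$ form pipe $j$. In addition, bin the whole $m\times N$ array of values of $A_j$ at random into $2^{mN(\phi_j+\eta)}$ bins, and call the index $F_j$. All binnings are independent.

\subsubsection{Encoding}
Stream $j$ of a block consists of a fresh message of rate $R_j$ and the index $F_j$ of the preceding block (a constant in the first block). A part of rate $(1-\eta)d_j$ is placed in the pipes. The rest, of rate $\eta(1+d_j)$, is set aside. Each pipe is padded and masked by an independent shared dither, so the indices $L_{j,t}$ are uniform and independent of each other and of the past.

At step $t$ the transmitter draws $U_t^N$ from $\prod P_{U|S}$, given $S_t^N$ and conditioned on having the prescribed indices $L_{0,t},L_{1,t},L_{2,t}$. If that event has probability zero, it chooses arbitrarily. It then applies $f$, observes the feedback, and applies $g$.

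After block $B$, the bits set aside and the last indices $F_j$ are sent by time-sharing between single-user codes. This takes $O((\eta B+1)mN)$ channel uses.

\subsubsection{Decoding}
Receiver~$i$ decodes this final transmission first, and then treats blocks $B,\dots,1$. In each block it knows $(F_0,F_i)$ and recovers the array of values of $A_i$ by Slepian--Wolf decoding, with its outputs and the initial states as side-information. The array determines pipes $0$ and $i$. Together with the bits set aside, these give its messages and the indices $(F_0,F_i)$ of the preceding block.

\subsection{The Corner Points}
Let $e_1=(0,C_1,0)$. The slope of a region $\mathcal R$ at this corner is measured by
\[
\lambda_1(\mathcal R)=\inf\{\lambda\ge0:\ R_2\le\lambda(C_1-R_1)\text{ for all }(0,R_1,R_2)\in\mathcal R\}.
\]
We use the conventions $\inf\emptyset=\infty$, $0/0=0$, and $x/0=\infty$ for $x>0$.

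\begin{theorem}\label{th:corner}
Assume feedback from Receiver~1. Suppose that some input law $P^*$ achieving $C_1$ satisfies
\begin{equation}\label{eq:nondeg}
I_{P^*}(X;Y_2)>0\quad\text{and}\quad I_{P^*}(X;Y_2|Y_1)>0.
\end{equation}
Then for some $\theta>0$,
\begin{equation}\label{eq:sand}
(1-\theta)e_1+\theta\,\En\ \subseteq\ \Cfb\ \subseteq\ \En .
\end{equation}
In particular, $\Cfb$ and $\En$ have the same tangent cone at $e_1$, and
\begin{equation}\label{eq:slope}
\lambda_1(\Cfb)=\sup_P\frac{I_P(X;Y_1,Y_2)}{C_1-D(PW_1\|Q_1)}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:pair} with $W$ constant and $X\sim P^*$, the point $e_1$ supports a link of positive rate. Lemma~\ref{lem:fwd} then gives \eqref{eq:sand}, and hence $\lambda_1(\Cfb)=\lambda_1(\En)$.

Let $\lambda$ be the right side of \eqref{eq:slope}. If it is finite, then by \eqref{eq:gold} every point of $\En$ satisfies
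\[
R_2\le I(X;Y_1,Y_2|U)\le\lambda\,\E\,\Delta(P_{X|U})\le\lambda(C_1-R_1).
\]
For the reverse inequality, fix $P$. With probability $1-\delta$ let $U=X\sim P^*$, and with probability $\delta$ let $U$ be a new symbol $*$ and $X\sim P$. Then $I(X;Y_1,Y_2|U)=\delta I_P(X;Y_1,Y_2)$. Since $Q_1$ is positive on all reachable outputs, $D(P_{Y_1}\|Q_1)=O(\delta^2)$. So \eqref{eq:gold} gives $I(U;Y_1)=C_1-\delta\Delta(P)-O(\delta^2)$. Let $\delta\to0$.
\end{IEEEproof}

If $P^*$ has full support, \eqref{eq:nondeg} says only that $C_2>0$ and that $Y_2$ is not a physically degraded version of $Y_1$. The value of $\theta$ given by the proof can be very small, and we have not tried to optimize it.

\begin{corollary}\label{cor:corner}
Under the hypotheses of Theorem~\ref{th:corner}:

(i) The largest achievable $R_1+R_2$ is strictly greater than $C_1$.

(ii) Suppose that the supremum in \eqref{eq:slope} is attained by a law $P$ with $\Delta(P)>0$ whose support lies in that of $P^*$. Then the boundary of the private-message capacity region contains a segment of the line $R_2=\lambda_1(\Cfb)(C_1-R_1)$, of positive length and starting at $(C_1,0)$.
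\end{corollary}
\begin{IEEEproof}
For (i), take $U$ constant and $X\sim P^*$ in \eqref{eq:En}. Then \eqref{eq:sand} gives the sum-rate $C_1+\theta I_{P^*}(X;Y_2|Y_1)$. For (ii) and small $\delta>0$, let $U=*$ and $X\sim P$ with probability $\delta$, and let $U=X=x$ with probability $P^*(x)-\delta P(x)$. Then $X\sim P^*$, and $(0,\,C_1-\delta\Delta(P),\,\delta I_P(X;Y_1,Y_2))$ lies in $\En$ and on the line. Apply \eqref{eq:sand}.
\end{IEEEproof}

\subsection{When Feedback Helps}
\begin{theorem}\label{th:helps}
(a) Assume feedback from Receiver~1, $|\mathcal X|\ge2$, and $P_{Y_2|X}(y|x)>0$ for all $x,y$. Suppose that
\begin{equation}\label{eq:four}
I(X;Y_1),\quad I(X;Y_2),\quad I(X;Y_1|Y_2),\quad I(X;Y_2|Y_1)
\end{equation}
are all positive whenever $X$ is uniform on two distinct inputs. Then $\lambda_1(\Cfb)>\lambda_1(\Cno)$, so feedback enlarges even the private-message capacity region. For any alphabets of size at least two, these conditions hold on an open set of laws $P_{Y_1Y_2|X}$ of full Lebesgue measure.

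(b) Let $|\mathcal X|=2$. Noiseless feedback enlarges the capacity region if and only if $C_1>0$, $C_2>0$, and the channel is not physically degraded.
\end{theorem}
\begin{IEEEproof}
Put $\mu=\sup_PI_P(X;Y_2)/\Delta(P)$. For finite $\lambda\ge\max\{1,\mu\}$, Lemma~\ref{lem:nofb}(i) and \eqref{eq:gold} show that without feedback
\[
\lambda R_1+R_2\le\lambda I(U;Y_1)+I(X;Y_2|U)\le\lambda C_1 .
\]
Thus, for every channel,
\begin{equation}\label{eq:mu}
\lambda_1(\Cno)\le\max\{1,\mu\}.
\end{equation}

Under the hypotheses of (a), Lemma~\ref{lem:conc} bounds the four quantities \eqref{eq:four} below by $c\,s(P)$. Since $C_1>0$, an optimal law $P^*$ is not a point mass, so \eqref{eq:nondeg} holds. Taking $P=P^*$ in \eqref{eq:slope} gives $\lambda_1(\Cfb)>1$. If $x_P$ is a most likely input under $P$, then
\[
I_P(X;Y_2)\le\sum_xP(x)\,D(P_{Y_2|X=x}\|P_{Y_2|X=x_P})\le\nu\,s(P)
\]
for a finite constant $\nu$, because $P_{Y_2|X}$ is positive. With \eqref{eq:Delta} this gives $0<\mu\le\nu/c$. It also gives
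\[
I_P(X;Y_1,Y_2)=I_P(X;Y_2)+I_P(X;Y_1|Y_2)\ge(1+c/\nu)\,I_P(X;Y_2).
\]
Hence $\lambda_1(\Cfb)\ge(1+c/\nu)\mu>\mu$, and \eqref{eq:mu} yields the strict inequality.

The conditions are open by continuity. The vanishing of a quantity in \eqref{eq:four} is equivalent to polynomial equations in the channel law. These are not identities: they fail when the outputs are conditionally independent and both marginal channels are positive with distinct rows. The exceptional set therefore has measure zero.

Part (b) is proved in Appendix~\ref{app:bin}.
\end{IEEEproof}

\begin{remark}
Part (b) is false for three inputs. Blackwell's deterministic channel is not physically degraded, but feedback tells the transmitter nothing. Nor can the pairwise condition in (a) be weakened to the absence of physical degradation: two independent binary symmetric channels in parallel, one to each receiver, meet the cutset bound without feedback. We do not have a complete classification for larger input alphabets. In (b), the gain we exhibit may involve the common message. By (a), private messages suffice if one marginal channel has no zero entries.
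\end{remark}

\begin{remark}
Running our scheme for a fraction of the time, and a single-user code for Receiver~1 otherwise, only decreases $\theta$. So in the rate-limited model of \cite{WW}, Theorems~\ref{th:corner} and~\ref{th:helps}(a) hold for every positive feedback rate from Receiver~1.
\end{remark}

\section{Examples}\label{sec:ex}
\subsection{Binary Symmetric and Erasure Channels}
Let $Y_i=X\oplus Z_i$, where $Z_1\sim\Bern(p_1)$ and $Z_2\sim\Bern(p_2)$ are independent, and let the feedback be noiseless.

\begin{theorem}\label{th:bsc}
Let $0<p_1\le\frac14$ and $\frac25\le p_2<\frac12$. Every point of $\Rin$ has $R_1+R_2\le C_1$, whereas $\Cfb$ contains points with $R_1+R_2>C_1$.
\end{theorem}
\begin{IEEEproof}
The uniform input satisfies \eqref{eq:nondeg}, so the second claim is Corollary~\ref{cor:corner}(i). The first is proved in Appendix~\ref{app:SW}.
\end{IEEEproof}

If instead $p_1=p_2\in(0,\frac12)$, then $I_P(X;Y_1,Y_2)\le2I_P(X;Y_1)$, and the ratio of the two informations tends to $2$ as $P$ tends to a point mass. By \eqref{eq:slope}, feedback changes $\lambda_1$ from $1$ to exactly $2$, whatever the noise level.

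Next let $Y_1$ be the output of an erasure channel with erasure probability $\epsilon\in(0,1)$, independent of $Z_2$, and let $0<p_2<\frac12$. The ratio in \eqref{eq:slope} is $1+\frac{\epsilon}{1-\epsilon}I_P(X;Y_2)/H(X)$. By Mrs.\ Gerber's lemma it is largest at the uniform law. So by Corollary~\ref{cor:corner}(ii), near $(C_1,0)$ the private-message capacity region is given exactly by
\[
\frac{R_1}{1-\epsilon}+\frac{R_2}{1-\epsilon\,h_b(p_2)}\le1 .
\]

\subsection{The Generalized Dueck DMBC}
In this channel \cite{SW} the input is a binary triple $(X_0,X_1,X_2)$, and the binary noise triple $Z=(Z_0,Z_1,Z_2)$ has an arbitrary law. Put $D_j=X_j\oplus Z_j$. Receiver~$i$ observes $Y_i=(D_0,D_i)$. In \cite[Thm.~5]{SW} the noiseless-feedback capacity region is found when $R_0=0$ and $H(Z_0,Z_i)\le1$ for $i=1,2$. Both restrictions can be removed. The answer has the form of the Gray--Wyner region \cite{GW} of the noise.

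\begin{theorem}\label{th:dueck}
With noiseless feedback, the capacity region is the closure of the set of triplets satisfying
\begin{align*}
R_0+R_i&\le2-I(V;Z)-H(Z_i|V),\qquad i=1,2,\\
R_0+R_1+R_2&\le3-I(V;Z)-H(Z_1|V)-H(Z_2|V)
\end{align*}
for some $P_{V|Z}$ with $H(Z_0|V)=0$.
\end{theorem}
\begin{IEEEproof}
For achievability, evaluate \eqref{eq:SW} with $U_j=X_j$ i.i.d.\ uniform, $V_0=V$ and $V_i=(V,Z_i)$.

For the converse, let $M=(M_0,M_1,M_2)$ and $V_t=(M,D_0^n,Z^{t-1})$. The input at time $t$ is a function of $(M,Z^{t-1})$, so $V_t$ determines $Z_{0,t}$. Moreover,
\[
H(D_0^n|M)=I(D_0^n;Z^n|M)=\sum_tI(V_t;Z_t),\qquad H(D_i^n|M,D_0^n)\ge\sum_tH(Z_{i,t}|V_t).
\]
Hence $I(M;D_0^n)\le n-\sum_tI(V_t;Z_t)$ and $I(M;D_i^n|D_0^n)\le n-\sum_tH(Z_{i,t}|V_t)$. By Fano's inequality, up to terms $o(n)$,
\begin{align*}
n(R_0+R_i)&\le I(M;D_0^n)+I(M;D_i^n|D_0^n),\\
n(R_0+R_1+R_2)&\le I(M;D_0^n)+H(M_0,M_1|D_0^n)+H(M_2|D_0^n)\\
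&\le I(M;D_0^n)+I(M;D_1^n|D_0^n)+I(M;D_2^n|D_0^n).
\end{align*}
Take $V=(\tau,V_\tau)$ with $\tau$ uniform on $\{1,\dots,n\}$.
\end{IEEEproof}

\begin{remark}
This example shows that $\En\cap\mathcal E_2$ need not be tight away from the corners. Let $(Z_1,Z_2)$ have full support and be independent of $Z_0$, with $0<1-H(Z_0)\le I(Z_1;Z_2)$. The point $(0,C_1,C_2)$, where $C_i=2-H(Z_0,Z_i)$, lies in $\mathcal E_i$ by the choice $U=(X_0,X_i)$ with uniform inputs. To achieve it in Theorem~\ref{th:dueck} we need $I(V;Z_2|Z_0,Z_1)=I(V;Z_1|Z_0,Z_2)=0$. By full support, $V$ is then independent of $(Z_1,Z_2)$ given $Z_0$. The sum-rate bound becomes $C_1+C_2-(1-H(Z_0))$, which excludes the point.
\end{remark}

\appendices
\section{Proof of Theorem~\ref{th:cap}}\label{app:cap}
\subsection{Achievability}
Call a frame \emph{ideal} if it starts from states $\Gamma\sim\pi$ and each $U_t$ is drawn from $P_{U|S}(\cdot|S_t)$ without conditioning. By stationarity, every step of an ideal frame has the joint law of the stationary choice. Since $T_{i,t}$ is a function of $(\Gamma,Y_i^{t-1})$, the chain rule in reverse time order gives
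\begin{equation}\label{eq:back}
H(A_i^m|Y_i^m,\Gamma)\le mb_i+\log|\mathcal U|,\qquad H(U_i^m|U_0^m,Y_i^m,\Gamma)\le mc_i+\log|\mathcal U|.
\end{equation}

Consider a block of $N$ independent ideal frames, with the $L_{j,t}$ defined as their bin indices. We have $\phi_0+\phi_i=b_i$, $\phi_i\ge c_i$ and $m\eta>\log|\mathcal U|$. So by \eqref{eq:back}, Slepian--Wolf decoding from the true $(F_0,F_i)$ succeeds with probability tending to one. Here a candidate with a wrong $U_0$-array must match both indices, and a candidate with the right $U_0$-array must match $F_i$.

In the ideal block, step $t$ may be generated by first drawing $(L_{0,t},L_{1,t},L_{2,t})$ given $S_t^N$, and then drawing $U_t^N$ given these indices and $S_t^N$. The actual scheme differs only in that the indices are uniform. Since $\rho_0=a_0$, $\rho_0+\rho_i\le a_i$ and $\rho_0+\rho_1+\rho_2=a$, Lemma~\ref{lem:bin} applies to the rates $(1-\eta)\rho_j$. By induction on $t$, the expected total variation distance between the actual and ideal laws of a block tends to $0$ as $N\to\infty$.

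Hence, with probability tending to one, in all $B$ blocks the prescribed indices are met and decoding from the true $(F_0,F_i)$ succeeds. Backward decoding then makes no error, provided the final transmission is decoded correctly. The effective rates are $R_j/(1+O(\eta+1/B))$. Let $B\to\infty$ and $\eta\to0$.

It remains to treat $C_1C_2=0$. In an ideal frame,
\[
H(A_i^m|Y_i^m,\Gamma)=H(A_i^m,Y_i^m|\Gamma)-H(Y_i^m|\Gamma)\ge m\big(a_i+H(Y_i|X)-H(Y_i)\big)\ge m(a_i-C_i).
\]
Comparing with \eqref{eq:back} as $m\to\infty$ gives $a_i-b_i\le C_i$. So if, say, $C_2=0$, then \eqref{eq:stat} forces $R_0=R_2=0$ and $R_1\le C_1$, and a single-user code suffices.

\subsection{Converse}
Take a code of length $n$ with messages $M=(M_0,M_1,M_2)$, and let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of the transmission. Put $T_i=(\tau,Y_i^{\tau-1})$. Put $S=(\tau,M,\Yt^{\tau-1})$ if $\tau>1$, and $S=1$ if $\tau=1$. Let $U=M$; it is drawn uniformly when $\tau=1$ and read from $S$ otherwise. Let $f$ be the encoder at time $\tau$. The functions $g,g_1,g_2$ advance $\tau$ and record the new symbols, except at $\tau=n$, when they reset the states to their values at $\tau=1$. This is a stationary choice.

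Only $\tau=1$ contributes to $a_0,a_i,a$, which therefore tend to $R_0$, $R_0+R_i$ and $R_0+R_1+R_2$. For $\tau<n$ we have $U^+=U$, and for $\tau=n$ the variable $U^+$ is independent of the transmission. Hence
\[
c_i\le b_i=\tfrac1nH(M_0,M_i|Y_i^n).
\]
Along a sequence of reliable codes this tends to $0$ by Fano's inequality, and it equals $0$ if $R_0+R_i=0$. So for each $\eta>0$ and all large $n$, the triplet $(1-\eta)R$ satisfies \eqref{eq:stat}. Thus $R\in\Rst$.

\section{Proof of Theorem~\ref{th:helps}(b)}\label{app:bin}
If the channel is physically degraded, then $\En$ or $\mathcal E_2$ equals $\Cno$. If $C_1C_2=0$, then only one private message can have positive rate. In both cases feedback is useless.

Now assume that neither case holds, and suppose for a contradiction that $\Cfb=\Cno$. For $X\sim\Bern(\alpha)$ write $r_i(\alpha)=I(X;Y_i)$ and $r_{12}(\alpha)=I(X;Y_1,Y_2)$. The four quantities \eqref{eq:four} are positive for $0<\alpha<1$, so Theorem~\ref{th:corner} applies at both corners. We have $\Delta=r_1$, and Lemma~\ref{lem:conc} gives
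\begin{equation}\label{eq:gap}
r_{12}(\alpha)-r_i(\alpha)\ge c\min\{\alpha,1-\alpha\}.
\end{equation}

\emph{Step 1: One input law is optimal for both receivers, and $C_1=C_2$.}
Let $\rho$ be the largest $R_0$ with $(R_0,C_1-R_0,0)\in\Cno$, and let $P_{WX}$ satisfy \eqref{eq:KM} at this point. Suppose that $\rho<C_1$. Then $I(X;Y_1|W)>0$, so $X$ is not deterministic given some $W=w_0$, and Lemma~\ref{lem:pair} applies. Lemma~\ref{lem:fwd} with $R'=(C_1,0,0)\in\En$ yields a point of $\Cfb$ with $R_0+R_1=C_1$ and $R_0>\rho$. This is a contradiction.

So $\rho=C_1$, and by \eqref{eq:KM} there is a $p^*$ with $r_2(p^*)\ge r_1(p^*)=C_1$. In particular $C_2\ge C_1$. By symmetry $C_1=C_2=:C$, and thus $r_1(p^*)=r_2(p^*)=C$.

\emph{Step 2: Each receiver is much the stronger near one end of $[0,1]$.}
Expanding the mutual information as $\alpha\to0$ gives
\begin{equation}\label{eq:exp}
r_i(\alpha)=m_i\,\alpha\log(1/\alpha)+k_i\,\alpha+o(\alpha).
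\end{equation}
Here $m_i$ is the probability, under $X=1$, that $Y_i$ falls outside its support under $X=0$. If $m_i=0$, then $k_i=D(P_{Y_i|X=1}\|P_{Y_i|X=0})>0$. A similar expansion holds at $\alpha=1$.

Let $\Lambda=\sup_{0<\alpha<1}r_2/r_1\in[1,\infty]$. By \eqref{eq:slope} and \eqref{eq:mu}, $\sup r_{12}/r_1\le\Lambda$. Hence $\Lambda>1$, and $r_2/r_1<\Lambda$ throughout $(0,1)$. So $\Lambda$ is the limit of $r_2/r_1$ at one end, which we label as $\alpha=0$. If $m_1=m_2=0$, then $\Lambda=k_2/k_1$, while \eqref{eq:gap} gives $\sup r_{12}/r_1\ge(k_2+c)/k_1$. This is impossible. Therefore $\Lambda=m_2/m_1$, and $m_2>m_1$.

The same argument with the receivers exchanged gives an end at which Receiver~1 has the larger logarithmic coefficient. That end must be $\alpha=1$. So there is a $c_1>0$ such that, for small $\beta>0$,
\begin{equation}\label{eq:skew}
r_1(1-\beta)-r_2(1-\beta)\ge c_1\beta\log(1/\beta).
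\end{equation}

\emph{Step 3: An outer bound without feedback.}
For $1<\lambda<\Lambda$ let $G=r_2-\lambda r_1$ and
\[
\gamma=\max_{0\le\alpha<1}\frac{G(\alpha)}{1-\alpha}>0.
\]
The maximum exists because $G<0$ near $1$. From now on $\alpha$ denotes a maximizer. It satisfies $r_2(\alpha)/r_1(\alpha)>\lambda$, so $\alpha\to0$ as $\lambda\uparrow\Lambda$.

By \eqref{eq:exp}, there is a constant $\nu$, independent of $\lambda$, such that $r_2(2\alpha)\ge2r_2(\alpha)-\nu\alpha$ for small $\alpha$. By concavity, $r_1(2\alpha)\le2r_1(\alpha)$. Thus
\[
2G(\alpha)-\nu\alpha\le G(2\alpha)\le(1-2\alpha)\gamma\le G(\alpha).
\]
It follows that $G(\alpha)\le\nu\alpha$, and so $\gamma\le2\nu\alpha$.

Pinsker's inequality and \eqref{eq:Delta} give $r_1(p)\le C-c_2(p-p^*)^2$ for some $c_2>0$. Apply Lemma~\ref{lem:nofb}(i) and write $p=\Pr(X=1)$. Every $(0,R_1,R_2)\in\Cno$ satisfies
\begin{align}
\lambda R_1+R_2&\le\lambda r_1(p)+\E\,G\big(\Pr(X=1|U)\big)\le\lambda r_1(p)+(1-p)\gamma\nonumber\\
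&\le\lambda C+(1-p^*)\gamma+\frac{\gamma^2}{4c_2}\le\lambda C+(1-p^*)\gamma+\frac{\nu^2\alpha^2}{c_2}.\label{eq:outer}
\end{align}

\emph{Step 4: Exceeding the bound with feedback.}
Let $W$ be binary, with $X\sim\Bern(\alpha)$ given $W=0$ and $X\sim\Bern(1-\beta)$ given $W=1$. Choose $w=\Pr(W=0)$ so that $X\sim\Bern(p^*)$, that is,
\[
w(1-\alpha)+(1-w)\beta=1-p^*.
\]
For small $\alpha$ and $\beta$, both $w$ and $1-w$ are bounded away from $0$. We have $I(W;Y_i)=C-wr_i(\alpha)-(1-w)r_i(1-\beta)$.

Apply Lemma~\ref{lem:sup} with $U_0=W$, $U_1=WX$ and $U_2=(1-W)X$. It shows that
\[
R=\big(I(W;Y_1),\ (1-w)r_1(1-\beta),\ wr_2(\alpha)\big)
\]
supports a link of rate $\kappa=I(W;Y_2)-I(W;Y_1)$, if this number is positive. By \eqref{eq:skew}, there is a $c_3>0$ such that $\kappa\ge c_3\beta\log(1/\beta)$ for each small $\beta$ and all $\alpha$ sufficiently small in terms of $\beta$. Since $\kappa\le1$, the fraction $\theta$ in Lemma~\ref{lem:fwd} is at least $c_4\beta\log(1/\beta)$, with $c_4>0$ independent of $\alpha$ and $\beta$.

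Let $R'$ be $R$ with its last coordinate replaced by $wr_{12}(\alpha)$. The choice $U=(W,U_1)$ shows that $R'\in\En$. Apply Lemma~\ref{lem:fwd}, and use the common message as part of Receiver~1's private message. By \eqref{eq:gap}, we obtain a point $(0,R_1,R_2)\in\Cfb$ with
\[
R_1=C-wr_1(\alpha),\qquad R_2\ge wr_2(\alpha)+\theta wc\alpha.
\]
Since $G(\alpha)=(1-\alpha)\gamma$ and $\gamma\le2\nu\alpha$,
\[
\lambda R_1+R_2\ge\lambda C+w(1-\alpha)\gamma+\theta wc\alpha\ge\lambda C+(1-p^*)\gamma+\alpha(\theta wc-2\nu\beta).
\]
Fix $\beta$ so small that $\theta wc-2\nu\beta\ge\beta$ for all sufficiently small $\alpha$. Then let $\lambda\uparrow\Lambda$, so that $\alpha\to0$. Eventually $\alpha\beta>\nu^2\alpha^2/c_2$, which contradicts \eqref{eq:outer}.

\section{The Sum-Rate of $\Rin$ in Theorem~\ref{th:bsc}}\label{app:SW}
The claimed bound is linear, so it suffices to consider one choice of auxiliaries in \eqref{eq:SW}. Write $V=V_0$, $\Xi=(U_0,U_2)$ and $\Theta=(U_1,Y_1)$, and put
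\[
J=I(V;Y_2|\Xi),\qquad N_1=I(V;Y_2|\Xi,\Theta),\qquad N_2=I(V;\Theta|\Xi,Y_2).
\]
The chain rule gives $I(V;\Theta|\Xi)=J+N_2-N_1$.

Since $\Omega$ contains $(U_0,U_i)$, we have $G_i\le I(U_0,U_i;Y_i)-I(\Omega;V|U_0,U_i,Y_i)$. Since it also contains both outputs, \eqref{eq:SWa} implies
\begin{equation}\label{eq:ind}
R_1\le C_1-N_1,\qquad R_2\le G_2\le I(\Xi;Y_2)-N_2.
\end{equation}
In \eqref{eq:SWb} take $i=2$ in both the minimum and the maximum. The terms involving Receiver~2 then add up to $G_2$. The remaining terms satisfy
\begin{align*}
&I(U_1;Y_1,V_1|U_0)-I(\Omega;V_1|V,Y_1)-I(U_1;U_2|U_0)\\
&\qquad\le I(U_1;Y_1,V|U_0)-I(U_1;U_2|U_0)\le I(U_1;Y_1,V|\Xi)\le I(X;Y_1|\Xi)+I(V;\Theta|\Xi).
\end{align*}
Consequently,
\begin{equation}\label{eq:sum}
R_1+R_2\le C_1-I(\Xi;Y_1)+I(\Xi;Y_2)+J-N_1.
\end{equation}

We next bound $J$, measuring information in nats. Let $u=\Pr(Y_2=1|\Xi,\Theta)$. Since $Z_2$ is independent of $(X,\Xi,\Theta)$, we have $u\in[0.4,0.6]$. Put
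\[
q=\Pr(Y_2=1|\Xi,V),\qquad q'=\E[u|\Xi,V],\qquad q_0=\E[u|\Xi].
\]
Bounding relative entropy by $\chi^2$-divergence gives $0.24\,J\le\E(q-q_0)^2$. Pinsker's and Jensen's inequalities give $2\E(q-q')^2\le N_1$. Also, $|q'-q_0|$ is at most $0.2$ times the total variation distance between $P_{\Theta|\Xi,V}$ and $P_{\Theta|\Xi}$. By Pinsker's inequality again,
\[
2\E(q'-q_0)^2\le0.04\,I(V;\Theta|\Xi)\le0.04\,(J+N_2).
\]
Together these give $0.24\,J\le N_1+0.04\,(J+N_2)$. Hence $J\le5N_1+0.2N_2$, an inequality that holds in any unit.

Suppose that $R_1+R_2>C_1$. Then \eqref{eq:ind} gives $N_1+N_2<I(\Xi;Y_2)$, so $J-N_1\le4I(\Xi;Y_2)$. By \eqref{eq:sum},
\[
R_1+R_2\le C_1-I(\Xi;Y_1)+5I(\Xi;Y_2).
\]
The law of $(\Xi,Y_2)$ is obtained by passing $Y_1$ through a binary symmetric channel whose crossover probability $t$ satisfies $1-2t=(1-2p_2)/(1-2p_1)\le0.4$. Such a channel contracts mutual information by the factor $(1-2t)^2$ \cite{AG}. Thus $5I(\Xi;Y_2)\le0.8\,I(\Xi;Y_1)$, and $R_1+R_2\le C_1$. This contradiction completes the proof.

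\begin{thebibliography}{99}
\bibitem{EG} A. El Gamal, ``The feedback capacity of degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.
\bibitem{Dueck} G. Dueck, ``Partial feedback for two-way and broadcast channels,'' \emph{Inf. Control}, vol. 46, 1980.
\bibitem{OL} L. H. Ozarow and S. K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, 1984.
\bibitem{Kramer} G. Kramer, ``Capacity results for the discrete memoryless network,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{SW} O. Shayevitz and M. Wigger, ``On the capacity of the discrete memoryless broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013; arXiv:1012.6012.
\bibitem{VP} R. Venkataramanan and S. S. Pradhan, ``An achievable rate region for the broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013; arXiv:1105.2311.
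\bibitem{WW} Y. Wu and M. Wigger, ``Coding schemes with rate-limited feedback that improve over the nofeedback capacity for a large class of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016; arXiv:1401.6219.
\bibitem{GT} L. Georgiadis and L. Tassiulas, ``Broadcast erasure channel with feedback: Capacity and algorithms,'' in \emph{Proc. NetCod}, 2009.
\bibitem{Wang} C.-C. Wang, ``On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{BW} A. Bracher and M. Wigger, ``Feedback and partial message side-information on the semideterministic broadcast channel,'' arXiv:1508.01880.
\bibitem{HLL} M. Huang, Y. Liu, and Y. Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
\bibitem{SPP} O. Sabag, H. H. Permuter, and H. D. Pfister, ``A single-letter upper bound on the feedback capacity of unifilar finite-state channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
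\bibitem{SS} F. Salek and G. Smith, ``A single-letter characterization of the broadcast channel capacity region,'' arXiv:2612.20853, 2026.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{NE} C. Nair and A. El Gamal, ``An outer bound to the capacity region of the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{KM} J. K\"orner and K. Marton, ``General broadcast channels with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 23, 1977.
\bibitem{KS} G. Kramer and S. Shamai, ``Capacity for classes of broadcast channels with receiver side information,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2007.
\bibitem{SF} O. Shayevitz and M. Feder, ``Optimal feedback communication via posterior matching,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
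\bibitem{GW} R. M. Gray and A. D. Wyner, ``Source coding for a simple network,'' \emph{Bell Syst. Tech. J.}, vol. 53, 1974.
\bibitem{AG} R. Ahlswede and P. G\'acs, ``Spreading of sets in product spaces and hypercontraction of the Markov operator,'' \emph{Ann. Probab.}, vol. 4, 1976.
\end{thebibliography}
\end{document}
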